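\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf\large Global dynamics of a Lotka-Volterra competition patch model\\ without cycle balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Shi, Shuai and Wu classified the global dynamics of the two-species Lotka-Volterra patch model with weak competition, $bc\le1$, on cycle-balanced networks, and conjectured that cycle balance is not needed. We disprove this conjecture and find the optimal replacement for the hypothesis. To a network we attach an imbalance $\Gamma\in[1,\infty]$, which equals $1$ exactly in the cycle-balanced case. The classification holds on all networks of imbalance $\Gamma<\infty$ if and only if
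\[
\sqrt\Gamma+\frac1{\sqrt\Gamma}\le\frac{27-18\,bc-(bc)^2}{4\,(bc)^{3/2}}.
\]
On every network with a one-way connection it can fail for any $b,c>0$. If sink patches are allowed, it holds throughout the weak competition regime only on cycle-balanced networks. If all patches are sources, it holds throughout this regime on a neighborhood of each cycle-balanced network.
\end{abstract}

\section{Introduction}

Two species that compete weakly in a single habitat have simple dynamics: apart from one neutral case, a single equilibrium attracts all positive solutions. A basic question in spatial ecology is whether dispersal among heterogeneous habitats preserves this picture. We study it for the $n$-patch model, $n\ge2$,
\begin{equation}\label{main}
\begin{cases}
u_i'=\mu_u(Lu)_i+u_i(p_i-u_i-cv_i),& i=1,\dots,n,\\
v_i'=\mu_v(Lv)_i+v_i(q_i-bu_i-v_i),& i=1,\dots,n,
\end{cases}
\end{equation}
with nonnegative, nonzero initial vectors $u(0)$ and $v(0)$. The dispersal rates $\mu_u,\mu_v$ and the competition coefficients $b,c$ are positive. Movement from patch $j$ to patch $i$ has weight $a_{ij}\ge0$. We write $A=(a_{ij})$ with $a_{ii}=0$, and the \emph{connection matrix} $L$ has entries $L_{ij}=a_{ij}$ for $i\ne j$ and $L_{ii}=-\sum_ka_{ki}$. We always assume
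\begin{enumerate}
\item[(H1)] $L$ is irreducible.
\end{enumerate}
For the growth rates we use one of two conditions, in which $s(\cdot)$ is the spectral bound:
\begin{enumerate}
\item[(H2)] $p_i,q_i>0$ for all $i$;
\item[(H2$'$)] $s(\mu_uL+\diag p)>0$ and $s(\mu_vL+\diag q)>0$.
\end{enumerate}
Under (H2) every patch is a source. The weaker condition (H2$'$) allows sinks and only asks that each species can persist alone.

Chen, Shi, Shuai and Wu \cite{CSSW} considered \eqref{main} under (H1), (H2) and $bc\le1$ when the network is \emph{cycle-balanced}, which means that every directed cycle has the same weight as its reverse. They proved that coexistence equilibria are linearly stable outside one neutral case, and that the two invasion rates determine the global dynamics. Symmetric $L$ had been studied by Slav\'ik \cite{Sl}. In \cite[Section 5]{CSSW} it is conjectured that the classification remains true without cycle balance.

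The corresponding classification is due to He and Ni \cite{HN} for diffusion in a bounded domain, to Zhou and Xiao \cite{ZX} for diffusion with proportional gradient advection, and to Bai and Li \cite{BL1} for symmetric nonlocal dispersal. For nonsymmetric kernels, Bai and Li \cite{BL2} obtained a classification when one dispersal rate is small. Guo, He and Ni \cite{GHN} and Zhou, Tang and Xiao \cite{ZTX} treated diffusive systems in which the two species carry different weights, at the price of a stronger restriction on the competition coefficients.

We show that the conjecture is false and determine what can replace cycle balance. Section 2 defines an imbalance $\Gamma(L)\in[1,\infty]$. For a ring, it is the larger of the two weights of the ring divided by the smaller. For $1\le\Gamma<\infty$, let $\kappa(\Gamma)$ be the unique $k\in(0,1]$ such that
\begin{equation}\label{kappa}
\sqrt\Gamma+\frac1{\sqrt\Gamma}=\frac{27-18k-k^2}{4k^{3/2}}.
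\end{equation}
Thus $\kappa(1)=1$, $\kappa(6)>0.9$, $\kappa(155)>0.5$, and $\kappa(\Gamma)\sim(27/4)^{2/3}\Gamma^{-1/3}$ as $\Gamma\to\infty$. Our results are the following.
\begin{itemize}
\item The classification holds whenever $bc\le\kappa(\Gamma(L))$ (Theorem \ref{T1}). The case $\Gamma=1$ contains the main results of \cite{CSSW}. The bound is optimal for every $\Gamma$, already on three patches and under (H2) (Theorem \ref{T4}).
\item If $L$ has a one-way connection, then for all $b,c>0$ there are positive growth rates and dispersal rates that give an unstable coexistence equilibrium (Theorem \ref{T3}). On three patches, both semitrivial equilibria can be linearly stable (Proposition \ref{bist}).
\item Under (H2$'$), the classification holds for a given $L$ and all parameters with $bc\le1$ if and only if $L$ is cycle-balanced (Corollary \ref{cor}). Under (H2), it holds for all $bc\le1$ on a neighborhood of every cycle-balanced matrix (Theorem \ref{T2}).
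\end{itemize}
We use the cubic test functions of \cite{HN}, combined with spanning-tree weights as in \cite{LS,CSSW}. Compensating for a mismatch of two weights by reducing $bc$ is in the spirit of \cite{GHN,ZTX}. Here the weights depend on the equilibrium. The main points are that the network alone bounds their mismatch, and that the resulting estimate is sharp.

Section 2 collects preliminaries. The positive results are proved in Section 3 and the counterexamples are constructed in Section 4. Section 5 concludes, and the Appendix contains a proof deferred from Section 2.

\section{Preliminaries}

We write $x\gg0$ if all entries of $x$ are positive, and $r(\cdot)$ for the spectral radius. Standard facts on nonnegative matrices and M-matrices are taken from \cite{BP}.

\subsection{Matrices and graphs}

We say that $L$ has a \emph{one-way arc} if $a_{ij}>0=a_{ji}$ for some $i,j$. In that case we put $\Gamma(L)=\infty$. Otherwise the pairs $\{i,j\}$ with $a_{ij}>0$ are the edges of a connected undirected graph. For a walk $P=(i_0,\dots,i_m)$ in this graph, let
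\[
R(P)=\prod_{l=1}^m\frac{a_{i_{l-1}i_l}}{a_{i_li_{l-1}}},
\qquad\text{and define}\qquad
\Gamma(L)=\max_{P,P'}\frac{R(P)}{R(P')}.
\]
The maximum is over pairs of simple paths with the same initial vertex and the same terminal vertex.

The matrix $L$ is cycle-balanced if and only if it has no one-way arc and $R(C)=1$ for every cycle $C$. Now $\Gamma(L)\ge R(C)$ for each cycle, and $R(P)/R(P')$ is the value of $R$ on a closed walk, hence a product of numbers $R(C)$. So $L$ is cycle-balanced if and only if $\Gamma(L)=1$. In that case there is $\alpha\gg0$ with $\alpha_ia_{ij}=\alpha_ja_{ji}$. If the graph has exactly one cycle $C$, then $\Gamma(L)=\max\{R(C),1/R(C)\}$.

Two connection matrices without one-way arcs are called \emph{equivalent} if they have the same graph and the same $R(C)$ for every cycle. Equivalent matrices have the same $\Gamma$.

\begin{lemma}\label{Lw}
Suppose that $L$ has no one-way arc, and let $U\gg0$. The equations
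\begin{equation}\label{bal}
\sum_j(w_ia_{ij}-w_ja_{ji})U_iU_j=0,\qquad i=1,\dots,n,
\end{equation}
have a solution $w^U\gg0$, and every solution is a multiple of it. The quotient $w^U_j/w^U_i$ lies between the least and the greatest value of $R$ on the simple paths from $i$ to $j$. In particular, for $U,V\gg0$ the numbers $\omega_i=w_i^V/w_i^U$ satisfy $\max_i\omega_i\le\Gamma(L)\min_i\omega_i$.
\end{lemma}

\begin{proof}
The solutions are the stationary measures of the irreducible Markov chain with rates $a_{ij}U_iU_j$. By Kirchhoff's matrix-tree theorem (see \cite{LS}), we may take
\begin{equation}\label{tree}
w_i^U=\sum_{\mathcal T}a(\mathcal T,i)\prod_kU_k^{\deg_{\mathcal T}(k)-1}.
\end{equation}
Here $\mathcal T$ runs over the spanning trees, and $a(\mathcal T,i)$ is the product of $a_{kl}$ over $k\ne i$, where $l$ follows $k$ on the path in $\mathcal T$ from $k$ to $i$. If $P$ is the path in $\mathcal T$ from $i$ to $j$, then $a(\mathcal T,j)=R(P)a(\mathcal T,i)$. So $w_j^U/w_i^U$ is a weighted average of such numbers $R(P)$.
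\end{proof}

The threshold \eqref{kappa} comes from a cubic polynomial. The right side of \eqref{kappa} decreases strictly from $\infty$ to $2$ on $(0,1]$, so $\kappa$ is well defined and continuous.

\begin{lemma}\label{Lc}
Let $1\le\Gamma<\infty$ and $\kappa=\kappa(\Gamma)$. There are $\omega_\pm>0$ with $\omega_+=\Gamma\omega_-$ such that
\[
H_\omega(z):=1-z+\omega z^2(z-\kappa)\ge0\qquad\text{for } z>0,\ \omega\in[\omega_-,\omega_+].
\]
If $\Gamma>1$, there are $0<z_-<1<z_+$ with $H_{\omega_-}(z_+)=H_{\omega_+}(z_-)=0$.
\end{lemma}

\begin{proof}
If $\Gamma=1$, take $\omega_\pm=1$, so that $H_1(z)=(z-1)^2(z+1)$. Let $\Gamma>1$, so $\kappa<1$, and put $F(z)=(z-1)/(z^2(z-\kappa))$. The inequality $H_\omega(z)\ge0$ always holds on $[\kappa,1]$. It means $\omega\ge F(z)$ on $(1,\infty)$ and $\omega\le F(z)$ on $(0,\kappa)$.

On $(1,\infty)$ the function $F$ attains a maximum $\omega_-=F(z_+)\in(0,1)$, and on $(0,\kappa)$ it attains a minimum $\omega_+=F(z_-)>1$. Both $H_{\omega_\pm}$ have a double root. The discriminant of $H_\omega$ is
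\[
\omega\big(4\kappa^3\omega^2-(27-18\kappa-\kappa^2)\omega+4\big).
\]
Hence $\omega_+\omega_-=\kappa^{-3}$ and $\omega_++\omega_-=(27-18\kappa-\kappa^2)/(4\kappa^3)$. Comparing $(\omega_++\omega_-)/\sqrt{\omega_+\omega_-}$ with \eqref{kappa} gives $\omega_+/\omega_-=\Gamma$.
\end{proof}

We also need a bound for flows that are almost acyclic.

\begin{lemma}\label{Lf}
Suppose that $L$ has no one-way arc. Let $h_{ij}=-h_{ji}$ be given on the edges, let $S$ be a set of vertices, and let $Z:S\to\R$ and $M\ge0$. Assume that for each $i\in S$:
\begin{enumerate}
\item[\rm(i)] $\sum_ja_{ij}h_{ij}\le M$;
\item[\rm(ii)] $h_{ij}\le M$ for neighbors $j\in S$ with $Z_i\le Z_j$;
\item[\rm(iii)] $|h_{ij}|\le M$ for neighbors $j\notin S$.
\end{enumerate}
Then $|h_{ij}|\le CM$ on all edges meeting $S$, where $C$ depends only on $n$ and on upper and lower bounds for the positive entries of $A$.
\end{lemma}

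\begin{proof}
Treat the vertices of $S$ in order of decreasing $Z$. At a vertex $i$, the edges that lead to earlier vertices or leave $S$ are already bounded. On the other edges, $h_{ij}=-h_{ji}\ge-M$ by (ii). Then (i) bounds each $h_{ij}$ from above.
\end{proof}

\subsection{Dynamical systems}

Assume (H2$'$). Each single-species system has a unique positive equilibrium, which attracts all nonzero nonnegative solutions \cite{LT}. This gives the semitrivial equilibria $E_1=(u^*,0)$ and $E_2=(0,v^*)$ of \eqref{main}. The invasion rates are
\[
\lambda_u=s\big(\mu_uL+\diag(p-cv^*)\big),\qquad
\lambda_v=s\big(\mu_vL+\diag(q-bu^*)\big).
\]
Thus $E_1$ is linearly stable if $\lambda_v<0$ and linearly unstable if $\lambda_v>0$, and likewise for $E_2$ and $\lambda_u$. We call the parameters \emph{neutral} if $bc=1$ and $u^*=cv^*$.

We say that \emph{the classification holds} if one of the following alternatives is true. This is the conclusion of \cite[Theorem 3.2]{CSSW}.
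\begin{enumerate}
\item[(C1)] $\lambda_v\le0<\lambda_u$, and $E_1$ is globally asymptotically stable.
\item[(C2)] $\lambda_u\le0<\lambda_v$, and $E_2$ is globally asymptotically stable.
\item[(C3)] $\lambda_u,\lambda_v>0$, and there is a unique positive equilibrium, which is globally asymptotically stable.
\item[(C4)] The parameters are neutral, $\lambda_u=\lambda_v=0$, and every solution converges to one of the equilibria $E(\rho)=(\rho u^*,(1-\rho)v^*)$, $0\le\rho\le1$.
\end{enumerate}

Write $(u,v)\le_K(\tilde u,\tilde v)$ if $u\le\tilde u$ and $v\ge\tilde v$. The flow of \eqref{main} preserves this order, strongly so among positive vectors. Let $I$ be the order interval $[E_2,E_1]$. We use the following facts from \cite[Theorem B]{HSW}, \cite[Section 4.4]{Sm}, \cite{LM} and \cite{He}; compare \cite[Section 2.2]{CSSW}.
\begin{enumerate}
\item[(M1)] All omega limit sets lie in $I$. If there is no positive equilibrium, then one of $E_1,E_2$ attracts the whole interior of $I$. If, in addition, one of them is linearly unstable, the other is globally asymptotically stable.
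\item[(M2)] If $\lambda_u,\lambda_v>0$, there are positive equilibria $E^-\le_KE^+$ such that $[E^-,E^+]$ attracts all solutions.
\item[(M3)] Between two distinct, ordered, linearly stable equilibria, at least one of which is positive, there is an unstable positive equilibrium.
\end{enumerate}
The next proposition reduces the classification to the study of positive equilibria. It is proved in the Appendix.

\begin{proposition}\label{red}
Fix $k\in(0,1]$ and $L,\mu_u,\mu_v,p,q$ satisfying {\rm(H1)} and {\rm(H2$'$)}. Suppose that for all non-neutral $(b,c)$ with $bc=k$, every positive equilibrium is linearly stable. Then the classification holds for all $(b,c)$ with $bc=k$.
\end{proposition}

\section{Stability of coexistence equilibrium}

For $U\gg0$, define
\[
M_U=\diag\Big(U_i+\frac{(AU)_i}{U_i}\Big)-A,\qquad G_U=M_U^{-1}\diag U.
\]
Since $(M_UU)_i=U_i^2>0$, the matrix $M_U$ is an irreducible nonsingular M-matrix. Hence $G_U$ has positive entries, and $G_UU=U$. Put
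\[
\Lambda(U,V)=r(G_UG_V).
\]
This function is symmetric, and it equals $1$ when $U$ and $V$ are proportional.

\begin{lemma}\label{Li}
Let $(u,v)=(\mu_uU,\mu_vV)$ be a positive equilibrium of \eqref{main}. The spectral bound of its Jacobian has the sign of $bc\,\Lambda(U,V)-1$. If $bc=1$ and $U,V$ are proportional, the parameters are neutral.
\end{lemma}

\begin{proof}
Use the equilibrium equations to eliminate $p$ and $q$, and change the sign of the second block of coordinates. The Jacobian becomes the irreducible quasi-positive matrix
\[
J=\begin{pmatrix}-\mu_uM_U&c\mu_u\diag U\\ b\mu_v\diag V&-\mu_vM_V\end{pmatrix}.
\]
Let $\phi\gg0$ satisfy $G_UG_V\phi=\Lambda\phi$, and let $\psi=bG_V\phi$. Then
\[
J\binom{\phi}{\psi}=\Big(1-\frac1{bc\Lambda}\Big)\binom{c\mu_u(\diag U)\psi}{0}.
\]
Pairing with the positive left eigenvector of $J$ proves the first assertion. If $u$ and $v$ are proportional, then $u+cv$ and $bu+v$ solve the two single-species equations, so they equal $u^*$ and $v^*$. For $bc=1$ this gives $u^*=cv^*$.
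\end{proof}

We shall use the following identity. If $\phi=\beta G_U\psi$ with $\beta>0$ and $\psi\gg0$, and $x_i=\phi_i/U_i$, then
\begin{equation}\label{id}
\sum_ja_{ij}U_iU_j\,x_i^2(x_i-x_j)+\phi_i^2(\phi_i-\beta\psi_i)=0.
\end{equation}
It is the $i$th row of $M_U\phi=\beta(\diag U)\psi$, multiplied by $U_ix_i^2$.

\begin{theorem}\label{T1}
Suppose that {\rm(H1)} and {\rm(H2$'$)} hold, $\Gamma(L)<\infty$, and $bc\le\kappa(\Gamma(L))$. Then every positive equilibrium of \eqref{main} is linearly stable unless the parameters are neutral, and the classification holds.
\end{theorem}

\begin{proof}
Write $\kappa=\kappa(\Gamma(L))$, let $U,V\gg0$, and put $k=1/\Lambda(U,V)$. We show that $k\le\kappa$ is possible only if $k=\kappa=1$ and $U,V$ are proportional. The theorem then follows from Lemma \ref{Li} and Proposition \ref{red}.

Suppose that $k\le\kappa$. Choose $\phi,\psi\gg0$ with $\phi=G_U\psi$ and $\psi=kG_V\phi$. Set $x_i=\phi_i/U_i$, $y_i=\psi_i/V_i$ and $z_i=\psi_i/\phi_i$. Multiply \eqref{id} by $w_i^U$, sum over $i$, and use
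\[
3x_i^2(x_i-x_j)=x_i^3-x_j^3+(x_i-x_j)^2(2x_i+x_j).
\]
The terms $x_i^3-x_j^3$ contribute zero by \eqref{bal}. This gives the first of the inequalities
\begin{equation}\label{two}
\sum_iw_i^U\phi_i^3(1-z_i)\le0,\qquad
\sum_iw_i^V\phi_i^3z_i^2(z_i-k)\le0,
\end{equation}
and the second is obtained in the same way. Equality requires $x$, respectively $y$, to be constant.

By Lemma \ref{Lw}, we can normalize $w^V$ so that all $\omega_i=w_i^V/w_i^U$ lie in the interval $[\omega_-,\omega_+]$ of Lemma \ref{Lc}. Adding the inequalities \eqref{two} gives
\[
0\ge\sum_iw_i^U\phi_i^3\big[H_{\omega_i}(z_i)+(\kappa-k)\omega_iz_i^2\big]\ge0.
\]
Hence $k=\kappa$, and both $x$ and $y$ are constant. Now \eqref{id} and its analogue for $V$ give $\phi=\psi$ and $\psi=k\phi$. So $k=1$, and $U,V$ are proportional.
\end{proof}

This proof does not use the signs of $p$ and $q$. When all patches are sources, the whole range $bc\le1$ survives a small loss of balance.

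\begin{theorem}\label{T2}
Let $L^0$ be an irreducible cycle-balanced connection matrix. There is $\eps>0$, depending only on $L^0$, with the following property. If $L$ has the same graph as $L^0$ and $\max|a_{ij}-a^0_{ij}|<\eps$, then the conclusions of Theorem \ref{T1} hold for all $\mu_u,\mu_v>0$, all $p,q\gg0$ and all $bc\le1$.
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{Li} and Proposition \ref{red}, there are a sequence $L\to L^0$ and corresponding parameters and positive equilibria $(\mu_uU,\mu_vV)$ such that $\Lambda(U,V)\ge1$ and $U,V$ are not proportional. We suppress the index of the sequence and pass to subsequences freely. The symbol $O(\cdot)$ refers to this sequence, and $j$ denotes a neighbor of $i$.

\smallskip\noindent\underline{\emph{Step 1}} (Normalization.)
Let $\sigma=c\mu_v/\mu_u$. The equilibrium equations, together with $p,q\gg0$ and $bc\le1$, give
\[
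\frac{(AU)_i}{U_i}\le|L_{ii}|+U_i+\sigma V_i,\qquad
\frac{(AV)_i}{V_i}\le|L_{ii}|+V_i+\frac{U_i}{\sigma}.
\]
This pair of inequalities is invariant under $(U,V,\sigma)\mapsto(V,U,1/\sigma)$, so we may assume $\sigma\ge1$. With $T_i=V_i+U_i/\sigma$, we have
\begin{equation}\label{dg}
(M_U)_{ii}\le O(1)+2\sigma T_i,\qquad (M_V)_{ii}\le O(1)+2T_i.
\end{equation}
Let $\beta=\Lambda(U,V)^{-1/2}\le1$. The proof of Theorem \ref{T1} shows that $\beta^2\ge\kappa(\Gamma(L))$, so $\beta\to1$. Choose $\phi,\psi\gg0$ with $\phi=\beta G_U\psi$ and $\psi=\beta G_V\phi$, that is,
\begin{equation}\label{rows}
(M_U)_{ii}\phi_i=(A\phi)_i+\beta U_i\psi_i,\qquad
(M_V)_{ii}\psi_i=(A\psi)_i+\beta V_i\phi_i.
\end{equation}
Put $x_i=\phi_i/U_i$, $y_i=\psi_i/V_i$, $m_i=\phi_i+\psi_i$, and
\[
X_{ij}=U_iU_jx_i^2(x_i-x_j),\qquad Y_{ij}=V_iV_jy_i^2(y_i-y_j),
\]
\[
d_i=m_i\big[(\phi_i-\psi_i)^2+(1-\beta)\phi_i\psi_i\big].
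\]
Adding \eqref{id} and its analogue for $V$ yields
\begin{equation}\label{site}
\sum_ja_{ij}(X_{ij}+Y_{ij})+d_i=0.
\end{equation}
We have $X_{ij}+X_{ji}=U_iU_j(x_i+x_j)(x_i-x_j)^2\ge0$, and similarly for $Y$. The quantity
\[
\mathcal D=\sum_id_i+\sum_{\text{edges}}(X_{ij}+X_{ji}+Y_{ij}+Y_{ji})
\]
is positive because $U,V$ are not proportional. Scale $(\phi,\psi)$ so that $\mathcal D=1$.

Define the antisymmetric quantities
\[
f_{ij}=\phi_i\phi_j(x_i-x_j),\qquad g_{ij}=\psi_i\psi_j(y_i-y_j),\qquad h_{ij}=f_{ij}+g_{ij}.
\]
Note that $X_{ij}-f_{ij}=U_iU_jx_i(x_i-x_j)^2$. From $\mathcal D=1$ we obtain
\begin{equation}\label{e1}
|\phi_i-\psi_i|\le\min\{1,m_i^{-1/2}\},\qquad
0\le X_{ij}-f_{ij}\le1,\qquad
f_{ij}^2\le\frac{U_iU_jx_i^2x_j^2}{x_i+x_j}\le\frac{\phi_i^2\phi_j}{U_i},
\end{equation}
and the analogous bounds for $Y$ and $g$. Since $|\phi_i^2(\phi_i-\beta\psi_i)|\le m_i^{3/2}+d_i$, equations \eqref{id} and \eqref{site} give
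\begin{equation}\label{e2}
\sum_ja_{ij}f_{ij}=O(1+m_i^{3/2}),\qquad \sum_ja_{ij}h_{ij}=O(1).
\end{equation}
Our aim is to prove that $h_{ij}=O(1)$.

\smallskip\noindent\underline{\emph{Step 2}} (Types of vertices.)
We may assume that each $T_i$ and each $m_i$ is bounded or tends to infinity. Consider the following two properties of a vertex $i$:
\begin{enumerate}
\item[(U)] $\psi_i=O(\phi_i)$, and $f_{ij}=O(1+m_i^{3/2})$ for all neighbors $j$;
\item[(V)] $\phi_i=O(\psi_i)$, and $g_{ij}=O(1+m_i^{3/2})$ for all neighbors $j$.
\end{enumerate}
If $T_i\to\infty$, we may assume that either $U_i\ge\sigma T_i/2$ throughout or $V_i\ge T_i/2$ throughout. In the first case, $U_i\to\infty$ and $(M_U)_{ii}=O(U_i)$ by \eqref{dg}. Then \eqref{rows} gives $\psi_i=O(\phi_i)$ and $\phi_j=O(U_i\phi_i)$, so (U) holds by \eqref{e1}. In the second case, $V_i\to\infty$ and (V) holds in the same way.

Now let $S$ be a connected component of $\{i:T_i=O(1)\}$. For $i\in S$ we have $(M_V)_{ii}=O(1)$. Hence $V_j=O(V_i)=O(1)$, and $\psi_j=O(\psi_i)$ by \eqref{rows}. So every vertex $j\notin S$ adjacent to $S$ falls under the first case above: it satisfies (U), and $U_j\to\infty$. Moreover, by \eqref{e1}, $m_l=O(1+m_i)$ whenever $i\in S$ and $l$ lies in $S$ or is adjacent to $S$. Apply Lemma \ref{Lf} to $f$, with $Z=x$ and using \eqref{e2}. It shows that $f=O(1+m_i^{3/2})$ on all edges meeting $S$, for any $i\in S$.

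If $m_i\to\infty$ on $S$, then $\phi_i/\psi_i\to1$, so all vertices of $S$ satisfy (U). Otherwise we call the vertices of $S$ \emph{light}. In that case $m_l=O(1)$ on $S$ and on its neighbors, and $f=O(1)$ on the edges meeting $S$. Every vertex that is not light satisfies (U) or (V).

\smallskip\noindent\underline{\emph{Step 3}} (A potential.)
Let $Z_i=y_i$ if $i$ is light, and $Z_i=x_i+y_i$ otherwise. We claim that $h_{ij}$ is bounded above when $Z_i\le Z_j$.

If $j$ is light, then $y_i\le y_j$, so $g_{ij}\le0$, while $f_{ij}=O(1)$. If $i$ is light and $j$ is not, then $y_i-y_j\le x_j$. Hence $g_{ij}\le\psi_i\psi_j\phi_j/U_j=O(1)$, and again $f_{ij}=O(1)$.

Suppose that neither vertex is light and that $h_{ij}\to+\infty$. Since (U) and (V) are symmetric, we may assume $f_{ij}>0$. Then $y_j-y_i\ge x_i-x_j>0$, so $g_{ij}<0$ and
\begin{equation}\label{fg}
\frac{\psi_i\psi_j}{\phi_i\phi_j}f_{ij}\le|g_{ij}|\le f_{ij},\qquad f_{ij}\to\infty.
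\end{equation}
Let $l\in\{i,j\}$. If $\phi_l/\psi_l\to\infty$ along a subsequence, then $l$ satisfies (U) and $m_l=O(1)$ by \eqref{e1}. This would make $f_{ij}$ bounded. So $\phi_l=O(\psi_l)$ for both $l$, and $f_{ij}=O(|g_{ij}|)$ by \eqref{fg}. Either of (U) and (V) now gives $f_{ij}=O(1+m_l^{3/2})$. Hence $m_l\to\infty$, and \eqref{e1} gives
\[
|1-\psi_l/\phi_l|=O(m_l^{-3/2})=O(1/f_{ij}).
\]
By \eqref{fg}, $h_{ij}\le f_{ij}\big(1-\psi_i\psi_j/(\phi_i\phi_j)\big)=O(1)$. This contradiction proves the claim.

\smallskip\noindent\underline{\emph{Step 4}} (Conclusion.)
By Step 3, \eqref{e2} and Lemma \ref{Lf} applied to the whole vertex set, $h_{ij}=O(1)$. Thus $X_{ij}+Y_{ij}=O(1)$. Choose $\alpha\gg0$ with $\alpha_ia_{ij}^0=\alpha_ja_{ji}^0$. Multiplying \eqref{site} by $\alpha_i$ and summing, we get
\[
0=\sum_i\alpha_id_i+\sum_{\text{edges}}\alpha_ia^0_{ij}(X_{ij}+X_{ji}+Y_{ij}+Y_{ji})+o(1).
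\]
This is impossible, since $\mathcal D=1$.
\end{proof}

\section{Examples}

Each of (C1)--(C4) excludes linearly unstable positive equilibria. For (C4) this follows from Lemma \ref{Li}, since the components of $E(\rho)$ are proportional. To disprove the classification it is therefore enough to produce one such equilibrium. The next lemma reduces this task to making $\Lambda$ large.

\begin{lemma}\label{Lr}
Let $U,V\gg0$.
\begin{enumerate}
\item[\rm(i)] For any $b,c,\mu_u,\mu_v>0$ there are $p,q$ satisfying {\rm(H2$'$)} for which $(\mu_uU,\mu_vV)$ is an equilibrium of \eqref{main}. If $LV=0$ and $\mu_v/\mu_u$ is large, then $p,q\gg0$.
\item[\rm(ii)] If $L$ has no one-way arc, there are a matrix $\tilde L$ equivalent to $L$ and vectors $\tilde U,\tilde V\gg0$ such that $\tilde L\tilde V=0$ and $\tilde\Lambda(\tilde U,\tilde V)=\Lambda(U,V)$.
\item[\rm(iii)] If $L$ has no one-way arc and $\pi_i(U)=w_i^UU_i^3/\sum_jw_j^UU_j^3$, then
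\[
\lim_{t\to0^+}\Lambda(tU,tV)=\Lambda_0(U,V):=\Big(\sum_i\pi_i(U)\frac{V_i}{U_i}\Big)\Big(\sum_i\pi_i(V)\frac{U_i}{V_i}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take
\[
p_i=\mu_u\Big(U_i-\frac{(LU)_i}{U_i}\Big)+c\mu_vV_i,\qquad
q_i=\mu_v\Big(V_i-\frac{(LV)_i}{V_i}\Big)+b\mu_uU_i.
\]
Then $(\mu_uL+\diag p)U\gg0$ and $(\mu_vL+\diag q)V\gg0$, which gives (H2$'$). The last assertion is clear from the formulas.

(ii) Let $e_i=(w_i^VV_i)^{-1/2}$ and $D=\diag e$. Put $\tilde A=D^{-2}AD$, $\tilde U=D^{-1}U$ and $\tilde V=D^{-1}V$. Both weights of a cycle $C$ are divided by $\prod_{i\in C}e_i$, so $\tilde L$ is equivalent to $L$. We have $\tilde M_{\tilde U}=D^{-2}M_UD$, hence $\tilde G_{\tilde U}=D^{-1}G_UD$, and likewise for $V$. Finally, \eqref{bal} gives
\[
(\tilde L\tilde V)_i=\sum_j(w_i^Va_{ij}-w_j^Va_{ji})V_iV_j=0.
\]

(iii) Let $M^0=\diag((AU)_i/U_i)-A$. Its kernel is spanned by $U$, and by \eqref{bal} it has the left null vector $(w_i^UU_i)$. The matrices $G_{tU}$ are bounded, since they are positive and fix $U$. They satisfy $M^0G_{tU}=t(\diag U)(\mathrm{Id}-G_{tU})$. Therefore each $G_{tU}$ has the left fixed vector $(w_i^UU_i^2)$, and every limit of $G_{tU}$ as $t\to0$ has its range spanned by $U$. It follows that $G_{tU}\psi\to U\sum_i\pi_i(U)\psi_i/U_i$ for all $\psi$. The same holds for $V$, and the formula follows.
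\end{proof}

\subsection{Example (A): one-way arcs}

\begin{theorem}\label{T3}
Suppose that $L$ is irreducible and has a one-way arc. For any $b,c>0$ there are $\mu_u,\mu_v>0$ and $p,q\gg0$ for which \eqref{main} has a linearly unstable positive equilibrium.
\end{theorem}

\begin{proof}
Let $a_{ik}>0=a_{ki}$, and fix $V\gg0$ with $LV=0$. Put $U_i=\eps$, $U_k=\eps^2$, and $U_j=\eps^4$ for all other $j$. Then $(M_U)_{ii}=O(\eps)$, and $(M_U)_{kk}=O(\eps^2)$ because $a_{ki}=0$. The Neumann series for $M_U^{-1}$ gives
\[
(G_U)_{ik}\ge\frac{a_{ik}U_k}{(M_U)_{ii}(M_U)_{kk}}\to\infty\qquad\text{as }\eps\to0.
\]
Hence $\Lambda(U,V)\ge(G_U)_{ik}(G_V)_{ki}\to\infty$. Apply Lemmas \ref{Lr}(i) and \ref{Li}.
\end{proof}

The failure can also be seen at the semitrivial equilibria, in a fully explicit example.

\begin{proposition}\label{bist}
Let $b,c>0$. Consider the directed cycle $1\to2\to3\to1$ with $(a_{21},a_{32},a_{13})=(N^{12},1,N)$, and let $\mu_u=1$, $\mu_v=N^{-6}$,
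\[
p=(N^{-12},\,1,\,N^{-1}),\qquad
q=(N^6-N^{-3}+N^{-4},\ N^{-6},\ N^{-2}-N^{-3}+N^{-5}).
\]
For all large $N$, {\rm(H2)} holds and both $E_1$ and $E_2$ are linearly stable.
\end{proposition}

\begin{proof}
Substitution shows that $u^*=p$ and $v^*=(N^{-4},N,N^{-2})$. A quasi-positive matrix supported on this cycle, with diagonal $-e$, is stable if $e\gg0$ and $e_1e_2e_3$ exceeds the product of the three nonzero off-diagonal entries. For $\mu_uL+\diag(p-cv^*)$ this product is $N^{13}$, while
\[
e=(N^{12}-N^{-12}+cN^{-4},\ cN,\ N-N^{-1}+cN^{-2}),\qquad e_1e_2e_3\sim cN^{14}.
\]
For $\mu_vL+\diag(q-bu^*)$ the product is $N^{-5}$, while
\[
e=(N^{-3}-N^{-4}+bN^{-12},\ b,\ bN^{-1}-N^{-2}+N^{-3}),\qquad e_1e_2e_3\sim b^2N^{-4}.\qedhere
\]
\end{proof}

\subsection{Example (B): optimality of the threshold}

\begin{theorem}\label{T4}
Suppose that $L$ is irreducible, has no one-way arc, and has a cycle $C$ with $R(C)=\gamma>1$. If $bc>\kappa(\gamma)$, there are a matrix equivalent to $L$, rates $\mu_u,\mu_v>0$ and vectors $p,q\gg0$ for which \eqref{main} has a linearly unstable positive equilibrium.
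\end{theorem}

\begin{proof}
By Lemmas \ref{Lr} and \ref{Li}, it suffices to find equivalent matrices and vectors $U,V$ with $\Lambda_0(U,V)\to1/\kappa$, where $\kappa=\kappa(\gamma)$. We concentrate both populations on two adjacent patches, and let the two species travel between them along different sides of $C$.

Label $C=(1,2,\dots,m,1)$, where $m\ge3$, and let $P=(1,m,m-1,\dots,2)$. Then $a_{12}/a_{21}=\gamma R(P)$. Take $\omega_\pm$ and $z_\pm$ from Lemma \ref{Lc} with $\Gamma=\gamma$. Since $z_-<1<z_+$, we can fix $U_1,U_2>0$ such that $W_1=U_1^3$ and $W_2=R(P)U_2^3$ satisfy
\begin{equation}\label{W}
W_1(z_+-1)+W_2(z_--1)=0.
\end{equation}
Let
\[
U=(U_1,U_2,\eps,\dots,\eps),\qquad V=(z_+U_1,z_-U_2,\eps^3,\dots,\eps^3).
\]
Replace $a_{ij}$ by $\theta_{ij}a_{ij}/(U_iU_j)$, where $\theta_{ij}=\theta_{ji}$ equals $1$ on the edges of $P$ and $\eps$ on all other edges. The quotients $a_{ij}/a_{ji}$ are unchanged, so the new matrix is equivalent to $L$. Normalize its weights by $w_1^U=w_1^V=1$. By Lemma \ref{Lw}, they stay bounded as $\eps\to0$.

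In terms of the original entries, \eqref{bal} for $U$ reads $\sum_j\theta_{ij}(w^U_ia_{ij}-w^U_ja_{ji})=0$. Using it at $i=1,m,m-1,\dots,3$ in turn, we find $w_i^Ua_{ij}-w_j^Ua_{ji}=O(\eps)$ on each edge of $P$. Hence $w_2^U\to R(P)$. For $V$, the equation at $i=1$ gives $\eps z_-(a_{12}-w_2^Va_{21})=O(\eps^2)$. Hence $w_2^V\to\gamma R(P)$. Therefore
\[
\Lambda_0(U,V)\to\frac{W_1z_++W_2z_-}{W_1+W_2}\cdot
\frac{W_1z_+^2+\gamma W_2z_-^2}{W_1z_+^3+\gamma W_2z_-^3}.
\]
The first factor is $1$ by \eqref{W}. Since $\omega_+=\gamma\omega_-$ and $H_{\omega_-}(z_+)=H_{\omega_+}(z_-)=0$,
\[
\omega_-\big[W_1z_+^2(z_+-\kappa)+\gamma W_2z_-^2(z_--\kappa)\big]=W_1(z_+-1)+W_2(z_--1)=0.
\]
So the second factor is $1/\kappa$.
\end{proof}

Applied to a ring of any length $n\ge3$, this shows that the bound in Theorem \ref{T1} cannot be improved for any $\Gamma>1$. For $\Gamma=1$ it cannot be improved either: take $U=V\gg0$ with $LV=0$, so that $\Lambda=1$, and use Lemmas \ref{Lr}(i) and \ref{Li}.

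\subsection{Example (C): an arbitrary unbalanced network}

In Theorem \ref{T4} we changed the matrix within its equivalence class. If sinks are allowed, no change is needed to contradict the classification for some $bc<1$.

\begin{theorem}\label{T5}
Suppose that $L$ is irreducible and not cycle-balanced. There is $k<1$ such that, for all $b,c,\mu_u,\mu_v>0$ with $bc>k$, system \eqref{main} has a linearly unstable positive equilibrium for some $p,q$ satisfying {\rm(H2$'$)}.
\end{theorem}

\begin{proof}
By Lemmas \ref{Lr}(i) and \ref{Li}, we need $U,V$ with $\Lambda(U,V)>1$. If there is a one-way arc, the proof of Theorem \ref{T3} provides them. Otherwise, by Lemma \ref{Lr}(iii), it is enough to obtain $\Lambda_0(U,V)>1$.

Let $C=(1,\dots,m,1)$ be a shortest cycle with $R(C)\ne1$. It has no chord, since a chord would split $R(C)$ into the ratios of two shorter cycles. Set $U_j=V_j=\eta$ for $j>m$ and let $\eta\to0$. The weights, normalized by $w_1=1$, stay bounded by Lemma \ref{Lw}. Their limits on $C$ solve \eqref{bal} for the ring $C$ alone. So $\Lambda_0$ tends to the corresponding quantity for that ring, and we may assume that the graph is $C$.

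The polynomials \eqref{tree} are positive at $U^0=(1,\dots,1,0)$, because some spanning tree has $m$ as a leaf. Thus the normalized weights and the functions $\pi_i$ are smooth near $U^0$. We claim that
\[
\xi:=\frac{\partial\pi_1}{\partial U_m}(U^0)\ne0.
\]
Let $U=(1,\dots,1,\delta)$ and $\Delta_i(\delta)=w_ia_{i,i+1}-w_{i+1}a_{i+1,i}$, with indices modulo $m$. Equations \eqref{bal} say that $\Delta_iU_iU_{i+1}$ is independent of $i$. Therefore
\[
\Delta_{m-1}=\Delta_m,\qquad \Delta_1=\dots=\Delta_{m-2}=\delta\Delta_m.
\]
If $\Delta_m(0)=0$, then all $\Delta_i(0)$ vanish and $R(C)=1$. So $\Delta_m(0)\ne0$. For $1\le i\le m-2$,
\[
\frac{w_{i+1}}{w_i}=\frac{a_{i,i+1}}{a_{i+1,i}}-\frac{\delta\Delta_m}{w_ia_{i+1,i}}.
\]
Hence the derivatives of $w_2,\dots,w_{m-1}$ at $\delta=0$ are nonzero and have a common sign. As $1/\pi_1=\sum_{i<m}w_i+O(\delta^3)$, the claim follows.

Now take $V=(1+\tau\delta,1,\dots,1,2\delta)$ with $\tau\in\R$ fixed. Since $\pi_m(U)$ and $\pi_m(V)$ are $O(\delta^3)$,
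\[
\Lambda_0(U,V)=\big(1+\tau\delta\,\pi_1(U)\big)\Big(1-\frac{\tau\delta}{1+\tau\delta}\,\pi_1(V)\Big)+O(\delta^3).
\]
Also $\pi_1(V)-\pi_1(U)=\big(\xi+\tau\,\partial_1\pi_1(U^0)\big)\delta+O(\delta^2)$. Consequently
\[
\Lambda_0(U,V)=1+(-\xi\tau+B\tau^2)\delta^2+O(\delta^3),
\]
where $B$ does not depend on $\tau$ or $\delta$. Choose $\tau$ small with $\xi\tau<0$, and then choose $\delta$ small.
\end{proof}

Theorems \ref{T1} and \ref{T3}--\ref{T5} give the following characterizations.

\begin{corollary}\label{cor}
Let $L$ be irreducible, and let $\mu_u,\mu_v$ range over all positive values.
\begin{enumerate}
\item[\rm(i)] The classification holds for $L$, all $bc\le1$ and all $p,q$ satisfying {\rm(H2$'$)} if and only if $L$ is cycle-balanced.
\item[\rm(ii)] Suppose that $L$ has no one-way arc. The classification holds for all matrices equivalent to $L$, all $bc\le1$ and all $p,q\gg0$ if and only if $L$ is cycle-balanced.
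\item[\rm(iii)] Suppose that $L$ has no one-way arc and its graph has exactly one cycle, and let $b,c>0$. The classification holds for all matrices equivalent to $L$ and all $p,q\gg0$ if and only if $bc\le\kappa(\Gamma(L))$.
\end{enumerate}
\end{corollary}

\section{Conclusion}

The cycle-balance hypothesis of \cite{CSSW} cannot be dropped. With a single one-way connection, arbitrarily weak competition can produce an unstable coexistence state. When all connections are two-way, the inequality $bc\le\kappa(\Gamma)$ takes the place of $bc\le1$, and no weaker condition on $bc$ and $\Gamma$ is sufficient. Theorems \ref{T2} and \ref{T5} show that sinks matter: a small perturbation of a given balanced network is harmless if all patches are sources, but any loss of balance can be harmful otherwise.

We have not determined the exact threshold for each individual matrix. For an equivalence class whose graph has several cycles, our results place the threshold between $\kappa(\Gamma(L))$ and $\kappa(\max_CR(C))$, and these two numbers can differ.

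\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{red}]
We regard $c$ as a parameter, with $b=k/c$. The vectors $u^*,v^*$ do not depend on $c$, so at most one value of $c$ is neutral. The rate $\lambda_u$ is strictly decreasing in $c$, and $\lambda_v$ is strictly increasing. Perturbing $(b,c)$ to handle borderline cases follows \cite{HN,CSSW}.

\smallskip\noindent\underline{\emph{Case 1}}: $c$ is not neutral and there is a positive equilibrium.
This equilibrium is linearly stable, so it persists when $c$ changes slightly. If $\lambda_v\le0$, a small decrease of $c$ makes $E_1$ linearly stable. Then (M3) gives an unstable positive equilibrium, contrary to the hypothesis. So $\lambda_v>0$, and similarly $\lambda_u>0$. By (M3), the equilibria $E^\pm$ of (M2) coincide. Thus (C3) holds.

\smallskip\noindent\underline{\emph{Case 2}}: $c$ is not neutral and there is no positive equilibrium.
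By (M1) and symmetry, we may assume that $E_1$ attracts the interior of $I$. Let $\Phi_t$ denote the flow and fix $\zeta$ in this interior. Then $\Phi_T(\zeta)\gg_K\zeta$ for some $T>0$, and this remains true for $c'$ slightly larger than $c$. By monotonicity, the orbit of $\zeta$ for the parameter $c'$ does not converge to $E_2$.

Suppose that $\lambda_u\le0$ at $c$. Then $\lambda_u<0$ at $c'$, so $E_2$ is locally attracting, and by Case 1 there is no positive equilibrium at $c'$. By (M1), $E_2$ attracts the whole interior of $I$, a contradiction. Hence $\lambda_u>0$. Now (M2) gives $\lambda_v\le0$, and (M1) gives (C1).

\smallskip\noindent\underline{\emph{Case 3}}: $c$ is neutral.
Substitution shows that $\lambda_u=\lambda_v=0$ and that each $E(\rho)$ is an equilibrium. Let $\Omega\subset I$ be the omega limit set of a solution. If $\Omega\subset\{E_1,E_2\}$, it is a single point, because it is connected.

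Otherwise, note that by strong comparison every point of $I\setminus\{E_1,E_2\}$ moves at once into the open set $\{u\ll u^*,\ v\ll v^*\}$. So $\Omega$ meets this set, and the solution enters it. From then on the solution lies between $E(\rho_1)$ and $E(\rho_2)$ for some $0<\rho_1<\rho_2<1$. Let $\rho$ be the least number with $\Omega\le_KE(\rho)$. If $E(\rho)\notin\Omega$, invariance and strong monotonicity give $\Omega\ll_KE(\rho)$, contradicting minimality. So $E(\rho)\in\Omega$. The intervals $[E(\rho-\eps),E(\rho+\eps)]$ are arbitrarily small, positively invariant neighborhoods of $E(\rho)$. Hence $\Omega=\{E(\rho)\}$, and (C4) holds.
\end{proof}

\end{document}
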